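\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\renewcommand{\emph}{\textbf}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hB}{\widehat{\mathcal B}}

\begin{document}

\title[Counting functions]{Relations between counting functions\\ on surface groups and cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartnick and Talambutsa determined the linear relations between counting functions on a free group, modulo bounded functions. We determine these relations for closed hyperbolic surface groups with their standard generators, and for groups acting geometrically on CAT(0) cube complexes whose links have no dominating vertex or edge. In both cases they are spanned by explicit extension relations. The same statement is false for the right-angled Artin group of a path with four vertices. We deduce explicit bases, in particular a basis for the Brooks space of a closed orientable surface group of genus at least two.
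\end{abstract}
\maketitle

\section{Introduction}

\subsection{Counting functions on groups acting on graphs}
Let a group $G$ act properly and cocompactly on a connected, locally finite graph $X$, which we identify with its vertex set. We write $[x_1,\dots,x_j]$ for the statement that the vertices $x_1,\dots,x_j$ lie on a geodesic in this order, repetitions being allowed. A \emph{segment} is an ordered pair $w=(p,q)$ of vertices. Its length is $d(p,q)$ and its reverse is $\bar w=(q,p)$. The \emph{$w$-counting function} and its antisymmetrization are
\[
\rho_w(x,y):=\#\{g\in G\mid [x,gp,gq,y]\},\qquad \phi_w:=\rho_w-\rho_{\bar w}.
\]
We fix a base vertex $o$ and regard a $G$-invariant function $F$ on $X\times X$ also as the function $\gamma\mapsto F(o,\gamma o)$ on $G$. Let $\hC(G)$ be the span of the $\rho_w$ modulo bounded functions on $G$, and let $\hA(G)$ be the subspace spanned by the classes of the $\phi_w$.

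Suppose that $X$ is a Cayley graph and $o=1$. Then orbits of segments correspond to elements $w\in G$. We write $u\cdot v$ for a \emph{reduced} product, i.e.\ one with $|uv|=|u|+|v|$. With this notation $\rho_w(\gamma)$ is the number of factorizations $\gamma=u\cdot w\cdot v$. For a free group and $w\neq1$ this is the usual number of occurrences of $w$ in $\gamma$, and $\phi_w$ is the quasimorphism of Brooks \cite{Brooks}.

\begin{problem}\label{Problem}
Find all linear relations between the classes $[\rho_w]$, and find bases of $\hC(G)$ and $\hA(G)$.
\end{problem}

\subsection{Motivation and earlier work}
A function $f\colon G\to\R$ is a \emph{quasimorphism} if $f(gg')-f(g)-f(g')$ is bounded. Quasimorphisms modulo homomorphisms and bounded functions embed into $H^2_b(G;\R)$, see \cite{scl}, so Problem~\ref{Problem} governs computations with the most concrete classes in bounded cohomology. We call the subspace $\hB(G)\subset\hA(G)$ of classes of quasimorphisms the \emph{Brooks space}.

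Grigorchuk \cite{Gri} noticed that the Brooks quasimorphisms of a free group satisfy unexpected relations. Hartnick and Talambutsa \cite{HT} solved Problem~\ref{Problem} for free groups and free monoids. Kiyashko \cite{Ki} simplified the proofs and corrected the basis in the group case, and fast algorithms were given in \cite{HT2,KT}. Variants of Brooks quasimorphisms exist on hyperbolic groups \cite{EF} and on groups acting on cube complexes \cite{FFT,BFL}. We know of no description of all relations for such a group unless it is free. The introduction of \cite{HT} singles out surface groups as a case in which not even the shape of a basis was known.

\subsection{Relations between counting functions}
We work with two kinds of graphs.

\begin{definition}\label{Admissible}
The graph $X$ is \emph{admissible} if it is of one of the following types.
\begin{itemize}
\item[(C)] $X$ is the $1$-skeleton of a CAT(0) cube complex and has a vertex of degree at least $3$. For any two equal or adjacent vertices in a link, that link contains a further vertex adjacent to neither.
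\item[(P)] $X$ is dual to the tessellation of the hyperbolic plane by regular $k$-gons with angles $\pi/m$, where $k\geq 6$ and $m\geq2$, and $G$ acts by symmetries of the tessellation.
\end{itemize}
\end{definition}

The link condition in (C) says that no vertex or edge of a link is dominating. It holds for the standard Cayley graph of a right-angled Artin or Coxeter group whenever it holds for the defining graph. Examples are all disconnected graphs, and all graphs of girth at least $5$ and minimal degree at least $2$. The standard Cayley graph of the closed orientable surface group of genus $h\geq2$ is of type (P) with $(k,m)=(4h,2h)$. For the non-orientable surface of genus $h\geq3$ take $(k,m)=(2h,h)$.

Two edges at a vertex $x$ are \emph{adjacent} if they span a square (type (C)), or if the corresponding sides of the tile $x$ share a corner (type (P)). A \emph{clique} at $x$ is a possibly empty set $C$ of pairwise adjacent edges at $x$. It spans a vertex, an edge, a cube or a $2m$-gon, and we denote by $x_C$ the corner of this cell opposite to $x$.

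Let $V$ be the real vector space with a basis $\delta_w$ indexed by the $G$-orbits of segments. For $w=(p,q)$ the \emph{left-} and \emph{right-extension relations} are
\begin{equation}\label{lr}
l_w:=\sum_{C\,:\,[p_C,p,q]}(-1)^{|C|}\delta_{(p_C,q)},\qquad
r_w:=\sum_{C\,:\,[p,q,q_C]}(-1)^{|C|}\delta_{(p,q_C)},
\end{equation}
where $C$ runs over cliques at $p$ and at $q$ respectively. For a surface group this reads $r_w=\delta_w-\sum_s\delta_{w\cdot s}+\sum_t\delta_{w\cdot t}$. Here $s$ runs over the generators and their inverses, $t$ runs over the elements represented by half of a cyclic permutation of the relator, and only reduced products are kept.

\begin{thm}[Linear relations]\label{ThmRelations}
Let $X$ be admissible.
\begin{enumerate}[(i)]
\item For $\sum c_w\delta_w\in V$ and $f=\sum c_w\rho_w$ the following are equivalent: $f$ is bounded on $G$; $f(\gamma^n)/n\to0$ for every $\gamma\in G$; $\sum c_w\delta_w$ lies in the span $K$ of the $l_w$ and $r_w$.
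\item The kernel of $V\to\hA(G)$, $\delta_w\mapsto[\phi_w]$, is spanned by the elements $l_w$, $r_w$ and $\delta_w+\delta_{\bar w}$.
\end{enumerate}
\end{thm}

In a tree every clique has at most one element, so for free groups we recover \cite[Theorem 1.3(ii),(iii)]{HT}. One would like the theorem to hold for every cube complex, or at least for every right-angled Artin group which is not a direct product. This is false.

\begin{prop}\label{PropCounter}
In $G=\langle a,b,c,d\mid [a,b],[b,c],[c,d]\rangle$ the function $\sum_{i,j=\pm1}\phi_{a^id^j}$ is bounded, but the corresponding element of $V$ is not in the span of the extension relations \eqref{lr}.
\end{prop}

\subsection{Explicit bases}\label{SecIntroBases}
Let $X$ be an admissible Cayley graph of $G$ with symmetric generating set $S$. Cliques at $1$ are subsets $C\subset S$, and we put $\Delta_C:=1_C\in G$. The elements $\Delta_C$ of the greatest length $\omega$ are called \emph{blocks}. Let $\Lambda$ be the graph whose vertices are the cliques defining blocks, two of them being joined if they are disjoint. We assume:
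\begin{itemize}
\item[(B)] For each $s\in S$ there is a block $t_s=\Delta_C$ such that no element of $C$ is equal or adjacent to $s$. Moreover, $\Lambda$ is connected and not bipartite.
\end{itemize}
Condition (B) holds for non-abelian free groups, where the blocks are the letters. It holds for orientable surface groups, where the blocks are the $4h$ half relators: if $s_1,\dots,s_{4h}$ is the cyclic order on $S$, take $t_{s_i}=\Delta_{\{s_{i+2},s_{i+3}\}}$. It also holds for right-angled Artin groups on graphs of girth at least $5$ and minimal degree at least $2$. In each case the condition on $\Lambda$ follows because any two of its vertices have a common neighbour.

For each $v\neq1$ choose $s\in S$ with $|vs|<|v|$ and put $t(v):=t_s$. Put $t'(v):=t(v^{-1})^{-1}$, and choose a spanning tree $\Lambda_0$ of $\Lambda$. Let $\mathcal R\subset G$ consist of the following elements:
\begin{itemize}
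\item[(R1)] $v\cdot t(v)$, where $v\neq1$ does not start with a block, and $t'(v)\cdot v$, where $v\neq 1$ does not end with a block;
\item[(R2)] $t\cdot v\cdot t(v)$ and $t'(v)\cdot v\cdot t$, where $v\neq1$ and $t$ is a block;
\item[(R3)] $\Delta_C^{-1}\cdot\Delta_{C'}$, where $C$ and $C'$ are joined in $\Lambda_0$.
\end{itemize}
This set is closed under inversion. Finally, fix a block $t_0$ and an element $w_0=\Delta_C^{-1}\cdot\Delta_{C'}$, where $C,C'$ are joined in $\Lambda$ and have even distance in $\Lambda_0$.

\begin{thm}[Basis theorem]\label{ThmBasis}
Let $X$ be an admissible Cayley graph satisfying {\rm(B)}.
\begin{enumerate}[(i)]
\item The classes $[\rho_w]$ with $w\notin\mathcal R\cup\{t_0,w_0\}$ form a basis of $\hC(G)$. If $b_N$ is the number of elements of length at most $N$, then for $N\geq\omega$ the classes $[\rho_w]$ with $|w|\leq N$ span a space of dimension $b_N-2b_{N-\omega}+b_{N-2\omega}+1$.
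\item Suppose that $G$ has no element of order $2$. Let $W^+$ contain one element from each pair $\{w,w^{-1}\}$ with $w\notin\mathcal R\cup\{1\}$. Then the classes $[\phi_w]$, $w\in W^+$, form a basis of $\hA(G)$.
\end{enumerate}
\end{thm}

\subsection{The Brooks space of a surface group}
On a surface group some $\phi_w$ fail to be quasimorphisms, because geodesics can run along either side of a line of the tessellation. This is the only obstruction.

\begin{thm}\label{ThmSurface}
Let $G$ be the closed orientable surface group of genus $h\geq2$ with its standard generators. Put $\nu:=h$ if $h$ is even and $\nu:=2$ if $h$ is odd. Then $\hB(G)$ has codimension $3\nu$ in $\hA(G)$. For a suitable choice of $W^+$ there is a subset $W_0\subset W^+$ of $3\nu$ elements such that the quasimorphisms
\[
\psi_w=\phi_w-\sum_{u\in W_0}c_u(w)\phi_u\qquad(w\in W^+\setminus W_0)
\]
represent a basis of $\hB(G)$. The set $W_0$ and the integers $c_u(w)$ are given in Subsection~\ref{SecSurfaceBasis}. The number of elements $w$ of any given length with $\psi_w\neq\phi_w$ is bounded in terms of $h$ alone.
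\end{thm}

One can also count walls rather than segments. The \emph{walls} of an admissible graph are its hyperplanes in type (C) and the lines of the tessellation in type (P). Let $\hh,\kk$ be disjoint half-spaces bounded by different walls, and let $\rho_{\hh,\kk}(x,y)$ be the number of pairs $(\hh',\kk')$ in the orbit of $(\hh,\kk)$ with $x\in\hh'$ and $y\in\kk'$. The median quasimorphisms of \cite{BFL} associated with chains of two or more half-spaces are positive multiples of the functions $\rho_{\hh,\kk}-\rho_{\kk,\hh}$. We call $(\hh,\kk)$ \emph{divergent} if each of its two walls is dual to edges arbitrarily far from the other wall.

\begin{thm}\label{ThmPairs}
Let $X$ be admissible. The functions $\rho_{\hh,\kk}$, one for each orbit of divergent pairs, are linearly independent modulo bounded functions and homomorphisms. For the groups in Theorem~\ref{ThmSurface} every pair is divergent, and the functions $\rho_{\hh,\kk}-\rho_{\kk,\hh}$, one for each orbit of unordered pairs, are quasimorphisms with linearly independent classes in $H^2_b(G;\R)$.
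\end{thm}

\subsection{Outlook and open problems}
Our counting functions allow overlaps, as do those of \cite{HT}. The functions of Epstein and Fujiwara \cite{EF} count disjoint copies of a word along paths that need not be geodesic, and we do not determine the relations between them. Nor do we treat monoids. We also leave open which relations must be added to \eqref{lr} when a link has a dominating edge.

\subsection{Organization of the article}
Section~\ref{SecRelations} proves Theorem~\ref{ThmRelations}, the first part of Theorem~\ref{ThmPairs} and Proposition~\ref{PropCounter}. In place of the dimension count of \cite{HT} it uses a closing argument in the spirit of Liv\v sic \cite{Liv}, followed by M\"obius inversion over cliques as in Cartier--Foata \cite{CF}. Section~\ref{SecBasis} proves Theorem~\ref{ThmBasis}. The idea of reading off bases from spanning trees comes from \cite{HT}, where it is applied to de Bruijn graphs. Section~\ref{SecSurface} treats quasimorphisms on surface groups. The geometric input is proved in the appendix.

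\section{Relations between counting functions}\label{SecRelations}

\subsection{Walls}
Let $X$ be admissible. The following facts are standard, see \cite{Sageev,Davis}. Each wall divides $X$ into two convex half-spaces, each edge is dual to exactly one wall, and a path is geodesic if and only if it crosses no wall twice. Two walls \emph{cross} if each side of the first meets each side of the second. Two edges at a vertex are adjacent if and only if their walls cross. Hence the edges at $x$ whose walls separate $x$ from $y$ form a clique $C(x,y)$. For every clique $C$ at $x$ we have $C(x,x_C)=C$ and
\begin{equation}\label{cliques}
[x,x_C,y]\iff C\subset C(x,y),\qquad [x_C,x,y]\iff C\cap C(x,y)=\emptyset .
\end{equation}

For an edge $e$ at $x$, let $\hh(x,e)$ be the half-space that contains $x$ and is bounded by the wall of $e$. The \emph{distance} from a vertex to a wall is its distance to the side not containing it. A wall \emph{lies in} a half-space $\hh$ if it bounds a half-space contained in $\hh$. Two walls are \emph{$L$-distant} if they bound half-spaces at distance greater than $L$. A function on $X$ is \emph{$M$-local at $x$} if it takes equal values at the ends of each edge whose wall has distance at least $M$ from $x$.

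The next lemma, proved in the appendix, contains everything else that this section needs about $X$.

\begin{lem}\label{Geometry}
\begin{enumerate}[(a)]
\item For every $L$ there is $M$ with the following property. If $xx'$ is an edge and $d(y,\hh(x',xx'))\geq M$, then there are edges $u$ at $y$ and $e$ at $x$ such that both $\hh(x',xx')$ and $\hh(x,e)$ have distance greater than $L$ from $\hh(y,u)$.
\item For every $M$ there is $M'$ such that $\sum_{C\subset C(q,x)}(-1)^{|C|}f(q_C)=0$ whenever $f$ is $M$-local at $x$ and $d(x,q)\geq M'$.
\item Let $e,e'$ be equal or adjacent edges at $x$. There is a half-space $\kk\subset\hh(x,e)\cap\hh(x,e')$ such that every wall separating $x$ from a vertex of $\kk$ lies both in $\hh(x,e)$ and in $\hh(x,e')$.
\item For any half-spaces $\hh,\kk$ there is $g\in G$ with $g\kk\subset\hh$.
\end{enumerate}
\end{lem}

\subsection{Basic relations}
Let $\rho$ be the linear map from $V$ to functions on $X\times X$ given by $\delta_w\mapsto\rho_w$.

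\begin{lem}\label{Basic}
The map $\rho$ is injective, and for $w=(p,q)$ we have
\begin{align*}
\rho(l_w)(x,y)&=\#\{g\mid gp=x,\ [x,gq,y]\},\\
\rho(r_w)(x,y)&=\#\{g\mid gq=y,\ [x,gp,y]\}.
\end{align*}
In particular these functions are bounded.
\end{lem}

\begin{proof}
If $w$ is a shortest segment in the support of an element of $V$, then no other orbit in the support contributes to the value of its image at $w$. This gives injectivity.

By \eqref{cliques}, the conditions $[p,q,q_C]$ and $[x,p,q_C,y]$ hold together if and only if $[x,p,q,y]$ and $C\subset C(q,y)$. The alternating sum over such $C$ is $1$ if $q=y$ and $[x,p,y]$, and is $0$ otherwise. Summing over the translates of $w$ gives the second formula, and the first is symmetric. Both are bounded by the order of a vertex stabilizer.
\end{proof}

\subsection{Functions of finite range}
For a function $F$ on $X\times X$ put
\[
\langle x,x';y,y'\rangle:=F(x,y)-F(x',y)-F(x,y')+F(x',y').
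\]
We say that $F$ has \emph{range $L$}, where $L\geq1$, if this vanishes whenever $xx'$ and $yy'$ are edges with $L$-distant walls. Summing along geodesics, we then get
\begin{equation}\label{cross}
\begin{gathered}
\langle x,x';y,y'\rangle=0\quad\text{if every wall separating $x$ from $x'$}\\
\text{is $L$-distant from every wall separating $y$ from $y'$.}
\end{gathered}
\end{equation}

\begin{lem}\label{Range}
If $L\geq1$ and $d(p,q)\leq L$, then $\rho_{(p,q)}$ has range $L$.
\end{lem}

\begin{proof}
Let the walls of the edges $xx'$ and $yy'$ bound half-spaces $\hh$ and $\kk$ with $d(\hh,\kk)>L$. Then $y,y'\notin\hh$ and $x,x'\notin\kk$. The condition $[x,p,q,y]$ says that for each wall the sequence $x,p,q,y$ changes sides at most once. Replacing $x$ by $x'$ affects only the wall of $\hh$. If $p\notin\hh$, the condition for this wall is $q\notin\hh$, for both $x$ and $x'$ and for both $y$ and $y'$. So $(p,q)$ contributes nothing to $\langle x,x';y,y'\rangle$ unless $p\in\hh$, and by symmetry unless $q\in\kk$. These cannot both hold. The same applies to every translate of $(p,q)$.
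\end{proof}

The core of the paper is the following decomposition.

\begin{thm}\label{Decomposition}
Let $F$ be a $G$-invariant function of finite range with $F(o,\gamma^no)/n\to0$ for all $\gamma\in G$. Then there are $M$ and $G$-invariant functions $\alpha,\beta$ with $F=\alpha+\beta$ such that $\alpha(x,\cdot)$ is $M$-local at $x$ and $\beta(\cdot,y)$ is $M$-local at $y$, for all $x,y$.
\end{thm}

\begin{proof}
Let $F$ have range $L$. By Lemma~\ref{Geometry}(a) there are half-spaces $A',B'$ at distance greater than $L$. By (c) there are half-spaces $A\subset A'$ and $B\subset B'$ such that every wall separating two vertices of $A$ lies in $A'$, and every wall separating two vertices of $B$ lies in $B'$. By \eqref{cross} and invariance,
\begin{equation}\label{AB}
\langle x,x';y,y'\rangle=0\qquad(x,x'\in gA,\quad y,y'\in gB,\quad g\in G).
\end{equation}
By (d), $A$ meets the orbit of $o$. Fix $a\in A\cap Go$ and $b\in B$, and put $\kappa:=F(a,b)$. We write $A^c$ and $B^c$ for the complementary half-spaces.

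\medskip\noindent\textsc{Step 1 (Closing up):} We claim that
\begin{equation}\label{kappa}
F(ga,g'b)=\kappa\qquad\text{whenever } g'A^c\subset gB.
\end{equation}
By invariance it suffices to show $F(a,gb)=\kappa$ when $gA^c\subset B$. Since $B\subsetneq A^c$, the half-spaces $g^nA^c$, $n\geq1$, form a strictly decreasing sequence in $B$. The vertex $g^na$ has constant distance from $g^nA^c$, so $g^na\in B$ for large $n$. Moreover $a\in A\subset B^c\subset gA$. Thus \eqref{AB} gives $\langle a,ga;g^{n+1}a,gb\rangle=0$ for large $n$, that is,
\[
F(a,g^{n+1}a)-F(a,g^na)=F(a,gb)-\kappa .
\]
As $a\in Go$, the hypothesis gives $F(a,g^na)/n\to0$. Hence the right side vanishes.

\medskip\noindent\textsc{Step 2 (Comparison):} Let $u$ be an edge at $y$ and let $g,g'\in G$. Assume that $gB^c$ and $g'B^c$ are disjoint from $\hh(y,u)$, and that every wall separating $ga$ from $g'a$ bounds a half-space at distance greater than $L$ from $\hh(y,u)$. We claim that $F(ga,y)=F(g'a,y)$.

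Take $\kk\subset\hh(y,u)$ as in Lemma~\ref{Geometry}(c), and use (d) to find $g''$ with $g''A^c\subset\kk$. Then $g''b\in\kk$, so all walls separating $y$ from $g''b$ lie in $\hh(y,u)$. By \eqref{cross} we have $\langle ga,g'a;y,g''b\rangle=0$. Since $g''A^c\subset\hh(y,u)\subset gB\cap g'B$, \eqref{kappa} gives $F(ga,g''b)=\kappa=F(g'a,g''b)$. The claim follows.

\medskip\noindent\textsc{Step 3 (Definition of $\beta$):} Say that $g\in G$ is \emph{hidden} behind an edge $e$ at $x$ if $gB^c\subset\hh(x,e)$ and every wall separating $x$ from $ga$ lies in $\hh(x,e)$. For equal or adjacent edges $e,e'$ at $x$, some $g$ is hidden behind both: take $\kk$ as in (c) and $g$ with $gB^c\subset\kk$, and note that $ga\in gB^c$.

An edge $e$ at $x$ and an edge $u$ at $y$ form a \emph{good pair} for $(x,y)$ if $d(\hh(x,e),\hh(y,u))>L$. In this case we put
\[
\beta(x,y):=F(ga,y),\qquad\text{where $g$ is hidden behind $e$.}
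\]
If there is no good pair, we put $\beta(x,y):=0$.

For a fixed good pair the value does not depend on $g$. Indeed, if $g$ and $g'$ are both hidden behind $e$, then all walls separating $ga$ from $g'a$ lie in $\hh(x,e)$, and Step~2 applies. If $(e,u)$ and $(e',u')$ are two good pairs, then $e$ and $e'$ belong to the clique $C(x,y)$, so a single $g$ is hidden behind both. Hence $\beta$ is well defined, and it is $G$-invariant.

\medskip\noindent\textsc{Step 4 (Locality):} Let $M$ be the constant of Lemma~\ref{Geometry}(a). Let $xx'$ be an edge whose wall has distance at least $M$ from $y$, with $x'$ on the side away from $y$. Take $u$ and $e$ as in (a). Then $(e,u)$ is good for $(x,y)$ and $(xx',u)$ is good for $(x',y)$. Let $g$ be hidden behind $e$ at $x$, and let $g'$ be hidden behind $xx'$ at $x'$. Every wall separating $ga$ from $g'a$ lies in $\hh(x,e)$ or in $\hh(x',xx')$. So Step~2 gives $\beta(x,y)=\beta(x',y)$.

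Now let $yy'$ be an edge whose wall has distance at least $M$ from $x$, with $y'$ on the side away from $x$. By (a), with the roles of $x$ and $y$ exchanged, there are edges $u$ at $x$ and $e$ at $y$ such that $(u,e)$ is good for $(x,y)$ and $(u,yy')$ is good for $(x,y')$. Let $g$ be hidden behind $u$. The walls separating $ga$ from $x$ are $L$-distant from the wall of $yy'$, so by \eqref{cross}
\[
\beta(x,y')-\beta(x,y)=F(ga,y')-F(ga,y)=F(x,y')-F(x,y).
\]
Thus $\alpha:=F-\beta$ has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmRelations}}
Elements of $K$ give bounded functions by Lemma~\ref{Basic}, and bounded functions grow sublinearly. Suppose conversely that $f=\sum c_w\rho_w$ grows sublinearly along the powers of each element. By Lemma~\ref{Range} and Theorem~\ref{Decomposition} we can write $f=\alpha+\beta$ on $X\times X$.

By induction on $d(x,y)$ there is a unique function $\mu$ with
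\[
\alpha(x,y)=\sum_{q\,:\,[x,q,y]}\mu(x,q),
\]
and $\mu$ is $G$-invariant. For $C\subset C(q,x)$, \eqref{cliques} shows that $[x,p,q_C]$ holds if and only if $[x,p,q]$ and $C\subset C(q,p)$. Hence
\[
\sum_{C\subset C(q,x)}(-1)^{|C|}\alpha(x,q_C)=\sum_{p\,:\,[x,p,q]}\mu(x,p)\sum_{C\subset C(q,p)}(-1)^{|C|}=\mu(x,q).
\]
By Lemma~\ref{Geometry}(b), $\mu$ is supported on finitely many orbits of segments. Let $w$ run over representatives of these orbits, with stabilizers $G_w$. Then Lemma~\ref{Basic} gives $\alpha=\sum_w\mu(w)|G_w|^{-1}\rho(l_w)$. By symmetry, $\beta$ is a finite combination of the $\rho(r_w)$. Since $\rho$ is injective, $\sum c_w\delta_w\in K$. This proves (i).

For (ii), extend $w\mapsto\bar w$ to a linear involution $c\mapsto\bar c$ of $V$. It exchanges $l_w$ and $r_{\bar w}$, so it preserves $K$. By (i), $c$ is in the kernel if and only if $c-\bar c\in K$. This holds for the listed elements. Conversely, if it holds, then $c=\frac12(c-\bar c)+\frac12(c+\bar c)$ is in their span. \qed

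\subsection{Pairs of walls}\label{SecPairs}
We prove the first part of Theorem~\ref{ThmPairs}. Suppose that a finite sum $\sum c_{\hh,\kk}\rho_{\hh,\kk}$ is at bounded distance from a homomorphism $\chi$. Since vertex stabilizers are finite, there is $\theta\colon X\to\R$ with $\theta(gx)=\chi(g)+\theta(x)$. Put
\[
F(x,y):=\sum c_{\hh,\kk}\rho_{\hh,\kk}(x,y)-\theta(y)+\theta(x).
\]
For edges $xx'$ and $yy'$, only pairs bounded by their two walls contribute to $\langle x,x';y,y'\rangle$, and two distinct walls bound at most one disjoint pair of half-spaces. Hence $F$ has finite range. Also $\langle x,x';y,y'\rangle=c_{\hh,\kk}$ if the edge $xx'$ leaves $\hh$ and the edge $yy'$ leaves $\kk$.

Write $F=\alpha+\beta$ as in Theorem~\ref{Decomposition}. By divergence we can choose $xx'$ far from the wall of $\kk$, and $yy'$ far from the wall of $\hh$. Then neither $\alpha$ nor $\beta$ contributes to $\langle x,x';y,y'\rangle$, so $c_{\hh,\kk}=0$. \qed

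\subsection{A dominating edge}
We prove Proposition~\ref{PropCounter}. The function $f$ in question is the one which Grigorchuk \cite{Gri} showed to be bounded on the free group on $a,d$. Any two geodesic words for $\gamma\in G$ differ by swaps of commuting letters. So deleting the letters $b^{\pm1},c^{\pm1}$ yields a word $\pi(\gamma)$ that depends only on $\gamma$.

Each occurrence of $a^id^j$ in $\pi(\gamma)$ comes from a factorization $\gamma=u\cdot a^id^j\cdot v$: move the intervening letters $b^{\pm1}$ to the left and $c^{\pm1}$ to the right. This factorization is unique, because no generator other than $a,d$ commutes with both, and the order of the letters in $\pi(\gamma)$ is fixed. The same holds for $d^ja^i$. Thus $f(\gamma)$ is the number of changes from $a^{\pm1}$ to $d^{\pm1}$ in $\pi(\gamma)$, minus the number of changes in the other direction. In particular $|f|\leq1$.

Lemma~\ref{Basic} holds in any CAT(0) cube complex. So if $f$ came from extension relations, then for some $n\geq1$ the value $f(\gamma)$ would depend only on the prefixes and suffixes of $\gamma$ of length at most $n$. Consider
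\[
\gamma_1=b^nc^na(ad)^n,\qquad\gamma_2=b^nc^nd(ad)^n .
\]
For both elements these prefixes are the $b^ic^j$ with $i,j\geq0$ and $i+j\leq n$, and these suffixes are those of $(ad)^n$. But $f(\gamma_1)=1$ and $f(\gamma_2)=0$. \qed

\section{Bases for $\hC(G)$ and $\hA(G)$}\label{SecBasis}

\subsection{Blocks}
We keep the notation of Subsection~\ref{SecIntroBases}. Viewing a cell from its opposite corner shows that inversion permutes the elements $\Delta_C$ and preserves $|C|$. In particular the inverse of a block is a block. The cliques defining blocks are maximal and all have the same size. By \eqref{cliques}, $w$ therefore starts with the block $\Delta_C$ if and only if $C(1,w)=C$. So $w$ starts with at most one block, and likewise ends with at most one.

\begin{lem}\label{Blocks}
Let $v\neq1$. If $u\cdot v$ is reduced, then so is $u\cdot v\cdot t(v)$. No wall separating $v$ from $vt(v)$ is dual to an edge at $1$. In particular $C(1,vt(v))=C(1,v)$.
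\end{lem}

\begin{proof}
Let $t(v)=t_s=\Delta_C$, and let $\hh$ be the half-space entered by the edge from $v$ to $vs$. It contains $1$. For $y\in\hh$ the clique $C(v,y)$ contains $s$, so it is disjoint from $C$ by (B). Hence $[vt(v),v,y]$ by \eqref{cliques}. If $u\cdot v$ is reduced, then $u^{-1}\in\hh$, which gives the first claim.

We have also shown that a wall $z$ separating $v$ from $vt(v)$ has $v$ and all of $\hh$ on one side. An edge at $1$ dual to $z$ would therefore leave $\hh$. Then $z$ would bound $\hh$, which is impossible since $v\notin\hh$.
\end{proof}

\subsection{The graph of leading terms}
Define a graph $\mathcal D$ with vertices $*$ and $L_v,R_v$ for $v\in G$, and with one edge for each $w\in G$. The edge $w$ joins $L(w)$ to $R(w)$, where
\[
L(w):=\begin{cases}L_v&\text{if }w=t\cdot v,\ t\text{ a block},\\ *&\text{otherwise},\end{cases}
\quad
R(w):=\begin{cases}R_v&\text{if }w=v\cdot t,\ t\text{ a block},\\ *&\text{otherwise}.\end{cases}
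\]
We give $L_v$ and $R_v$ the \emph{degree} $|v|+\omega$, which is the length of every edge at these vertices.

\begin{lem}\label{Forest}
The components of $\mathcal D$ are the following:
\begin{itemize}
\item the component $\{L_1,R_1\}$;
\item for each $v\in G$, a component $\mathcal D_v$ whose vertices are the $R_{t\cdot v}$ and $L_{v\cdot t}$, with $t$ a block;
\item the component of $*$, which contains all other vertices.
\end{itemize}
The set $\mathcal F:=\mathcal R\cup\{t_0,w_0\}$ contains a spanning tree of each component and no other edges.
\end{lem}

\begin{proof}
The edges at $L_1$, and at $R_1$, are the blocks, so $t_0$ spans the first component. The edges at $R_{t\cdot v}$ have the form $t\cdot v\cdot t'$ and lead to $L_{v\cdot t'}$, and conversely. So $\mathcal D_v$ is a union of components.

Let $v\neq1$. By Lemma~\ref{Blocks} and its mirror image, the edges (R2) join $L_{v\cdot t(v)}$ to all $R_{t\cdot v}$, and $R_{t'(v)\cdot v}$ to all $L_{v\cdot t}$. These two stars share an edge and form a spanning tree of $\mathcal D_v$.

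By \eqref{cliques}, $\Delta_C^{-1}\cdot\Delta_{C'}$ is reduced if and only if $C\cap C'=\emptyset$. Hence $\mathcal D_1$ is the bipartite double cover of $\Lambda$. The edges (R3) form two disjoint copies of $\Lambda_0$, and $w_0$ joins these copies.

Finally, suppose that $v\neq1$ does not start with a block. By Lemma~\ref{Blocks} neither does $v\cdot t(v)$, so this edge joins $R_v$ to $*$. The same applies on the other side. Thus the edges (R1) form a star with centre $*$ which reaches all remaining vertices.
\end{proof}

Every element of $K$ has the form
\[
f_\xi:=\sum_{v\in G}\bigl(\xi(R_v)r_v-\xi(L_v)l_v\bigr)
\]
for a finitely supported function $\xi$ on the vertices of $\mathcal D$ with $\xi(*)=0$. Let $N$ be the largest degree in the support of $\xi$. By \eqref{lr}, $f_\xi$ involves no element longer than $N$, and
\begin{equation}\label{top}
\text{for $|w|=N$ the coefficient of $\delta_w$ in $f_\xi$ is }\ \varepsilon\bigl(\xi(R(w))-\xi(L(w))\bigr),
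\end{equation}
where $\varepsilon=(-1)^{|C|}$ for any block $\Delta_C$.

The extension relations satisfy the identities
\begin{equation}\label{syz}
r_1=l_1,\qquad \sum_C(-1)^{|C|}r_{\Delta_C^{-1}\cdot v}=\sum_C(-1)^{|C|}l_{v\cdot\Delta_C}\quad(v\in G),
\end{equation}
where only reduced products are kept. Indeed, both sides of the second identity equal $\sum_{C,C'}(-1)^{|C|+|C'|}\delta_{\Delta_C^{-1}\cdot v\cdot\Delta_{C'}}$. So for each component not containing $*$ there is a function $\xi$ with $f_\xi=0$ whose part of top degree is the indicator function of that component.

\subsection{Proof of Theorem~\ref{ThmBasis}}
By Theorem~\ref{ThmRelations} we have $\hC(G)=V/K$.

\medskip\noindent\textsc{Step 1 (Spanning):} Let $w\in\mathcal F$. Deleting $w$ cuts its tree in two. Let $\xi$ be the indicator function of a part not containing $*$. This part is finite and all its vertices have degree $|w|$. By \eqref{top}, the relation $f_\xi$ expresses $[\rho_w]$ through shorter elements and through elements of the same length outside $\mathcal F$. By induction, $[\rho_w]$ is a combination of classes $[\rho_u]$ with $u\notin\mathcal F$ and $|u|\leq|w|$.

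\medskip\noindent\textsc{Step 2 (Independence):} Let $0\neq f\in K$. Write $f=f_\xi$ with the top degree $N$ of $\xi$ as small as possible, and let $\xi_N$ be the part of $\xi$ of degree $N$. Suppose that $\xi_N$ is constant on every component of $\mathcal D$. Then it vanishes on the component of $*$, and we can cancel it using \eqref{syz}. This contradicts minimality. So $\xi_N$ takes different values at the ends of some edge $w\in\mathcal F$, and necessarily $|w|=N$. By \eqref{top}, $\delta_w$ occurs in $f$. Hence no non-zero element of $K$ is supported outside $\mathcal F$.

The number of edges of $\mathcal F$ of length at most $N$ is the number of vertices of degree at most $N$, minus the number of finite components formed by them. For $N\geq\omega$ this is $2b_{N-\omega}-b_{N-2\omega}-1$. This completes the proof of (i).

\medskip\noindent\textsc{Step 3 (Antisymmetric functions):} Inversion defines an involution $\iota$ of $\mathcal D$ which fixes $*$ and exchanges $L_v$ with $R_{v^{-1}}$. It satisfies $\overline{f_\xi}=-f_{\xi\circ\iota}$. By averaging, the elements $f\in K$ with $\bar f=-f$ are exactly the $f_\xi$ with $\iota$-invariant $\xi$, and averaging does not raise the top degree.

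For $v\neq1$ the involution exchanges the distinct components $\mathcal D_v$ and $\mathcal D_{v^{-1}}$. The quotient of $\mathcal D_1$ is $\Lambda$, and the quotient of $\{L_1,R_1\}$ is a single vertex. Thus $\mathcal R/\iota$ consists of a spanning tree in each component of $\mathcal D/\iota$.

Now repeat Steps 1 and 2 with this forest, using functions $\xi$ pulled back from $\mathcal D/\iota$. Step~1 expresses each $[\phi_w]$ with $w\in\mathcal R$ through classes $[\phi_u]$ with $u\notin\mathcal R$. Step~2 shows that every non-zero antisymmetric element of $K$ involves an element of $\mathcal R$. This proves (ii). \qed

\section{Quasimorphisms on surface groups}\label{SecSurface}

\subsection{Slopes along a wall}
Let $G$ and $X$ be as in Theorem~\ref{ThmSurface}. Consecutive edges dual to a wall are opposite in a $4h$-gon of $X$. So the orbits of walls correspond to the classes of generators under the equivalence relation generated by occupying opposite positions in the relator $\prod_i[a_i,b_i]$. For even $h$ the classes are $\{a_i,a_{i+h/2}\}$ and $\{b_i,b_{i+h/2}\}$. For odd $h$ they are the set of all $a_i$ and the set of all $b_i$, because $(h-1)/2$ is coprime to $h$. Hence there are $\nu$ orbits of walls.

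The stabilizer of a wall $z$ is generated by a hyperbolic element $\tau$, which preserves both sides of $z$. Distinct walls are axes of a cocompact Fuchsian group, so they have no common ideal endpoint. Consequently:
\begin{itemize}
\item[(D)] if $z'$ and $z''$ are walls other than $z$, then $z'$ and $\tau^nz''$ are $L$-distant for all large $|n|$.
\end{itemize}
Moreover, the $R$-neighbourhoods of two distinct walls meet in a set whose diameter is bounded in terms of $R$.

Let $F$ be $G$-invariant of range $L$. For vertices $x,y$ we define the \emph{slope}
\[
\sigma(x,y):=F(x,\tau^{n+1}y)-F(x,\tau^ny)\qquad(n\text{ large}).
\]
If $x$ and $x'$ are on the same side of $z$, then $\langle x,x';\tau^{n+1}y,\tau^ny\rangle=0$ for large $n$, by (D) and \eqref{cross}. Taking $x'=\tau x$ shows that the slope is well defined. Taking general $x'$ shows that it depends on $x$ only through its side. The same holds for $y$, since $\sigma(x,y)=F(\tau^{-n-1}x,y)-F(\tau^{-n}x,y)$.

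For each of $\nu$ representative walls $z$ we fix $\tau$ and an edge $x_0x_1$ dual to $z$. We put $\sigma^z_{ij}(F):=\sigma(x_i,x_j)$ for $i,j\in\{0,1\}$.

\begin{prop}\label{QM}
Let $F$ be $G$-invariant and of finite range, with $F(y,x)=-F(x,y)$. Then $F$ is a quasimorphism if and only if, for each representative $z$, the four slopes $\sigma^z_{ij}(F)$ agree.
\end{prop}

\begin{proof}
If $F$ is a quasimorphism, then it is Lipschitz in each variable, so the four slopes agree. Assume conversely that they agree.

\medskip\noindent\textsc{Step 1 ($F$ is Lipschitz):} Let $yy'$ be an edge dual to a representative $z$, and put $D(x):=F(x,y')-F(x,y)$. There are finitely many orbits of edges, so it suffices to bound $D$. This function does not change across walls that are $L$-distant from $z$. The remaining walls form finitely many $\langle\tau\rangle$-orbits, and by (D) each of them except $z$ crosses only finitely many of the others. So they cut the plane into finitely many $\langle\tau\rangle$-orbits of convex regions, on each of which $D$ is constant.

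It therefore suffices to bound
\[
D(\tau^{-n}x)=F(x,\tau^ny')-F(x,\tau^ny)\qquad(n\in\Z)
\]
for each fixed $x$. As $n\to+\infty$ this is eventually constant, because $\sigma(x,y)=\sigma(x,y')$. As $n\to-\infty$ it is eventually constant as well, because $F(x,\tau^ny)=-F(y,\tau^{-n}x)$ and $\sigma(y,x)=\sigma(y',x)$.

\medskip\noindent\textsc{Step 2 ($F$ is a quasimorphism):} Triangles in $X$ are thin, and $F$ is Lipschitz and antisymmetric. So it suffices to bound
\[
F(x,x')-F(x,y)-F(y,x')=\langle x,y;x',y\rangle
\]
when $[x,y,x']$. Choose geodesics from $x$ to $y$ and from $x'$ to $y$. The expression is the sum of the entries of a matrix, with rows and columns indexed by the edges of these two geodesics, whose entries are the corresponding values of $\langle\cdot,\cdot\,;\cdot,\cdot\rangle$. By Step~1 the entries, the row sums and the column sums are uniformly bounded.

Suppose that the walls of a row and of a column both have distance at least $R$ from $y$. Let $\hh\ni x$ and $\kk\ni x'$ be their sides not containing $y$. By convexity, for $p\in\hh$ and $q\in\kk$ the Gromov products $(p|x)_y$ and $(q|x')_y$ are at least $R-O(1)$, whereas $(x|x')_y=0$. For large $R$, hyperbolicity gives $(p|q)_y=O(1)$ and hence $d(\hh,\kk)>L$. So the entry vanishes.

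Only boundedly many walls come within distance $R$ of $y$. Thus all non-zero entries lie in a bounded number of rows and columns, and their sum is bounded.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ThmPairs}]
All pairs are divergent by the remarks above. The walls separating $x_i$ from $\tau^nx_j$ are certain walls crossing $z$, which do not depend on $i$ and $j$, and possibly $z$ itself. Since $z$ crosses all the others, it belongs to no counted pair. So the four slopes of $\rho_{\hh,\kk}$ agree, and $\rho_{\hh,\kk}-\rho_{\kk,\hh}$ is a quasimorphism by Proposition~\ref{QM}. No element of $G$ exchanges $\hh$ and $\kk$, since its square would stabilize two walls and $G$ is torsion-free. Independence now follows from Subsection~\ref{SecPairs}.
\end{proof}

\subsection{A basis for $\hB(G)$}\label{SecSurfaceBasis}
By the Morse lemma, a geodesic of $X$ joining two tiles with a side on a wall $z'$ stays within a uniform distance of $z'$. Choose $\ell\geq1$ so large that, for every representative $z$, a translate $g(x_i,\tau^\ell x_j)$ can lie on such a geodesic only if $gz=z'$. Put
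\[
w^z_{ij}:=x_i^{-1}\tau^\ell x_j\in G,\qquad W_0:=\bigcup_z\{w^z_{01},w^z_{10},w^z_{11}\}.
\]

\begin{lem}\label{Reference}
The slopes $(\sigma^z_{00},\sigma^z_{01},\sigma^z_{10},\sigma^z_{11})$ of $\phi_w$ are
\[
(0,1,0,0),\qquad(0,0,1,0),\qquad(0,1,1,1)
\]
for $w=w^z_{01}$, $w^z_{10}$ and $w^z_{11}$ respectively. The slopes along the other representatives vanish. Moreover, $W_0\cap\mathcal R=\emptyset$.
\end{lem}

\begin{proof}
By the choice of $\ell$, only the wall $z$ and the translates by powers of $\tau$ matter. A wall other than $z$ meets $z$ at most once and does not separate $\tau^ax_0$ from $\tau^ax_1$. Hence, for $n\geq0$, we have $[x_{i'},\tau^ax_i,\tau^{a+\ell}x_j,\tau^nx_{j'}]$ if and only if $0\leq a\leq n-\ell$ and the sequence $i',i,j,j'$ changes its value at most once. The reversed segment never occurs. This gives the slopes.

Every element of $\mathcal R$ starts or ends with a block. The walls separating $x_1$ from $\tau^\ell x_1$ all cross $z$. If $w^z_{11}$ started or ended with a block, then three sides of a tile would be pairwise adjacent, which is false.

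For $w^z_{01}$ and $w^z_{10}$, the wall $z$ separates the endpoints of the segment and is dual to an edge at each of them. So $z$ is crossed by any block with which the element starts, and by any block with which it ends. This excludes the forms (R2) and (R3), since a geodesic crosses $z$ only once. It excludes (R1) by Lemma~\ref{Blocks} and its mirror image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSurface}]
By Lemma~\ref{Reference}, the $3\nu$ functions $\phi_u$, $u\in W_0$, have linearly independent slope vectors. So the elements of $W_0$ are distinct, non-trivial and pairwise non-inverse, and we may choose $W^+\supset W_0$. Slopes vanish on bounded functions. Hence
\[
\Pi(F):=F-\sum_z\Bigl((\sigma^z_{11}-\sigma^z_{00})\phi_{w^z_{11}}+(\sigma^z_{01}-\sigma^z_{11})\phi_{w^z_{01}}+(\sigma^z_{10}-\sigma^z_{11})\phi_{w^z_{10}}\Bigr),
\]
where $\sigma^z_{ij}=\sigma^z_{ij}(F)$, defines an endomorphism of $\hA(G)$. By Lemma~\ref{Reference} all four slopes of $\Pi(F)$ along $z$ equal $\sigma^z_{00}(F)$. By Proposition~\ref{QM}, $\Pi$ is therefore a projection onto $\hB(G)$, and its kernel is spanned by the $[\phi_u]$ with $u\in W_0$. By Theorem~\ref{ThmBasis}(ii), the functions $\psi_w:=\Pi(\phi_w)$ with $w\in W^+\setminus W_0$ represent a basis of $\hB(G)$.

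If $\psi_w\neq\phi_w$, then $\phi_w$ has a non-zero slope along some $z$. So a translate of the segment $(1,w)$ has both endpoints within a uniform distance of $z$. The vertices within this distance form finitely many $\langle\tau\rangle$-orbits, and $d(p,\tau^nq)=|n|\,d(x_0,\tau x_0)+O(1)$ for fixed $p$ and $q$. Hence there are only boundedly many such $w$ of each length.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{Geometry}}

\subsection{Cube complexes}
Let $X$ be of type (C), of dimension $D$. We use the following standard facts \cite{Sageev}. At most $D$ walls cross pairwise. A vertex $x\notin\hh$ has a unique nearest vertex in $\hh$, and $d(x,\hh)$ is the number of half-spaces containing $\hh$ but not $x$. Among the half-spaces containing $y$ but not $x$, the maximal ones are bounded by walls of edges at $x$, and the minimal ones by walls of edges at $y$. Two such half-spaces are nested unless their walls cross, so any $Dj$ of them contain a chain of length $j$.

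\medskip\noindent\textsc{Part} (a). Take $M=D(L+2)$ and write $\hh=\hh(x',xx')$. There is a chain $\hh_1\supsetneq\dots\supsetneq\hh_j=\hh$ of half-spaces not containing $y$, with $j\geq L+2$. Taking $\hh_1$ maximal, we have $\hh_1^c=\hh(y,u)$ for an edge $u$ at $y$. The half-space $\hh_{j-1}$ contains $x$. Hence it contains a minimal half-space containing $x$ but not $y$, which has the form $\hh(x,e)$. Finally, $d(\hh_1^c,\hh_{j-1})\geq j-1>L$.

\medskip\noindent\textsc{Part} (b). If $d(x,q)\geq DM$, there is a chain of $M$ half-spaces containing $q$ but not $x$. We may take its smallest member to be $\hh(q,e)$ with $e\in C(q,x)$. The wall of $e$ has distance at least $M$ from $x$. So the terms for $C$ and $C\cup\{e\}$ cancel, for each $C\subset C(q,x)\setminus\{e\}$.

\medskip\noindent\textsc{Part} (c). We construct a pair of strongly separated walls in the sense of \cite{BC}. Call a path \emph{straight} if consecutive edges are distinct and not adjacent. The half-spaces entered by such a path are strictly decreasing. By the link condition every straight path can be prolonged.

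Choose an edge $v_0$ at $x$ which is distinct from $e,e'$ and adjacent to neither. Consider a straight path with edges $v_0,\dots,v_j$ and vertices $x=y_0,\dots,y_{j+1}$, entering the half-spaces $\kk_0\supsetneq\dots\supsetneq\kk_j$. Then $\kk_0\subset\hh(x,e)\cap\hh(x,e')$.

Suppose that some wall crosses the walls of both $v_0$ and $v_j$, and let $z$ be such a wall closest to $y_1$. It crosses the walls of all the $v_i$. Any other wall separating $y_1$ from the far side of $z$ would separate the whole path from that side. It would then cross the walls of $v_0$ and $v_j$ and be closer than $z$. So $z$ is dual to an edge at $y_1$. Following squares along the path, we see that $z$ is dual to an edge at $y_{j+1}$ adjacent to $v_j$. By the link condition we can prolong the path by an edge whose wall does not cross $z$. There are only finitely many edges at $y_1$. So after finitely many steps no wall crosses the walls of both $v_0$ and $v_j$.

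Put $\kk:=\kk_j$. A wall separating $x$ from a vertex of $\kk$ is either dual to some $v_i$ or separates two vertices of $\kk$. In the second case it cannot cross the wall of $v_0$, since it would then cross that of $v_j$. In both cases it lies in $\kk_0$.

\medskip\noindent\textsc{Part} (d). This is a form of the flipping lemma of Caprace and Sageev \cite{CS}, and we give a direct proof.

First, every straight path can be prolonged to a point where it has two straight continuations. Otherwise there is a straight ray $v_0,v_1,\dots$ in which each $v_{i+1}$ is the only continuation of $v_i$. Any third edge at their common vertex is adjacent to $v_i$, and by the link condition it is then not adjacent to $v_{i+1}$. So $v_{i+1}$ lies in no square, and its far endpoint has degree $2$. By cocompactness there cannot be an infinite ray of such vertices. It follows that the number $n_j$ of straight paths of length $j$ with a given first edge tends to infinity.

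Next we show that every half-space $\kk$ is disjoint from one of its translates. Suppose that all translates intersect pairwise. Fix an edge leaving $\kk$ at a vertex $p$. The $n_j$ straight paths of length $j$ starting with this edge have distinct endpoints. Each endpoint has distance $j$ from $\kk$ and nearest vertex $p$. Move the endpoints into a fixed finite set of orbit representatives. If two of them are moved to the same vertex and the two images of $\kk$ coincide, then these endpoints differ by an element of the finite group $G_p$. So for large $j$ some vertex has distance exactly $j$ from more than $D$ translates of $\kk$. These translates intersect pairwise, miss a common vertex and are not nested. Hence their walls cross pairwise, which is impossible.

Now let $\hh$ and $\kk$ be given. By (c), $\hh$ contains a half-space $\hh'$ such that every wall separating two vertices of $\hh'$ lies in $\hh$. Following a straight ray shows that $\hh'$ contains arbitrarily large balls. So it contains an edge dual to a translate of the wall of $\kk$. Thus $\hh$ contains $g\kk$ or $g\kk^c$ for some $g$. In the second case choose $g'$ with $g'\kk\subset\kk^c$, so that $gg'\kk\subset\hh$.

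\subsection{Tessellations}
Let $X$ be of type (P). It is quasi-isometric to the hyperbolic plane, so we may measure large distances in the plane. We identify half-spaces with half-planes. Non-adjacent sides of a tile span disjoint lines \cite{Davis}.

The open arcs at infinity cut off by the sides of a tile $y$ cover the circle. By compactness we obtain:
\begin{itemize}
\item[($*$)] For every $L$, any set which is far enough from $y$, and is seen from the centre of $y$ under a small enough angle, has distance greater than $L$ from $\hh(y,u)$ for some edge $u$ at $y$.
\end{itemize}
Tiles and half-planes far from $y$ are seen under a small angle.

\medskip\noindent\textsc{Part} (a). If $M$ is large, then $x$ is far from $y$. Applying ($*$) at $x$ to the tile $y$ gives an edge $e$ such that $\hh(x,e)$ is far from $y$. The half-planes $\hh(x,e)$ and $\hh(x',xx')$ touch each other and are both far from $y$. So ($*$) at $y$ applies to their union.

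\medskip\noindent\textsc{Part} (b). Let $q$ be far from $x$. By ($*$) at $q$ there is $e\in C(q,x)$ whose wall is far from $x$. Hence $f(q)=f(q_{\{e\}})$, and we are done if $C(q,x)=\{e\}$.

Otherwise $C(q,x)=\{e,e'\}$, and $x$ lies in the sector opposite to $q$ at the common corner $P$ of these two sides. Every wall through $P$ other than those of $e$ and $e'$ makes an angle of at least $\pi/m$ with the segment from $P$ to the centre of $x$. So it is far from $x$. The walls separating $q_{\{e'\}}$ from $q_{\{e,e'\}}$ are the walls through $P$ other than that of $e'$. Thus $f(q_{\{e'\}})=f(q_{\{e,e'\}})$.

\medskip\noindent\textsc{Part} (c). Choose an edge $v=xx'$ which is distinct from $e,e'$ and adjacent to neither, and let $z$ be its wall. Then $\hh(x',v)\subset\hh(x,e)\cap\hh(x,e')$. Let $u_1,u_2$ be the sides of $x'$ adjacent to $v$, and let $\Omega$ be the interior of the convex region $\hh(x',v)\cap\hh(x',u_1)\cap\hh(x',u_2)$.

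A wall crossing $z$ does so at a vertex of the tessellation, at an angle of at least $\pi/m$. If it entered $\Omega$ from an endpoint of the side $v$, this angle would be smaller than $\pi/m$. If it entered $\Omega$ from another vertex, it would form, with $z$ and the wall of $u_1$ or $u_2$, a triangle of angle sum at least $\pi$. So it misses $\Omega$.

Since $k\geq6$, the tile $x'$ has a side distinct from and adjacent to none of $v,u_1,u_2$. The half-plane $\kk$ beyond this side is contained in $\Omega$. A wall separating $x$ from a tile in $\kk$ either equals $z$ or meets $\Omega$. In both cases it lies in $\hh(x',v)$.

\medskip\noindent\textsc{Part} (d). The fixed point pairs of the hyperbolic elements of a cocompact Fuchsian group are dense among pairs of points at infinity. Choose such an element of $G$ with attracting point in the open arc at infinity of $\hh$ and repelling point in that of $\kk^c$. A high power of it maps $\kk$ into $\hh$. \qed

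\end{document}
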